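\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}
\def\bA{\mathbf{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Stationary Points \\[+5pt] of the Mixed Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stationary points of the mixed discriminant on the set of doubly stochastic tuples. Besides the flat tuple, there are explicit families, which for $n \ge 4$ depend on continuous parameters and in general do not commute. The flat tuple is the only local minimum.
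\end{abstract}

\maketitle

\section{Introduction}

Much of the work on van der Waerden's problem for the permanent, and on its analogue for the mixed discriminant, rests on the first-order conditions for a minimum \cite{MN,Lo,Si,Eg,Ba1,Gu}.

The aim of this article is to find all solutions of these conditions for the mixed discriminant.

\medskip

\textbf{Doubly Stochastic Matrices.}
Let $A$ be a nonnegative $n \times n$ matrix whose rows and columns sum to $1$, and let $A(i|j)$ arise from $A$ by deleting row $i$ and column $j$. \textsc{Egorychev} \cite{Eg} and \textsc{Falikman} \cite{Fa} proved that $\per A \ge n!/n^n$. Earlier, \textsc{London} \cite{Lo} had shown that a minimizing matrix satisfies
\begin{equation}
\label{london}
\per A(i|j) \ge \per A \qquad \text{for all } i,j .
\end{equation}
\textsc{Sinkhorn} \cite{Si} conjectured, and \textsc{Bapat} \cite{Ba1} proved, that up to permutations of rows and columns the only solutions of \eqref{london} are the matrix with all entries $1/n$ and the matrix $\frac12(I+P)$, where $P$ is the matrix of an $n$-cycle.

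\medskip

\textbf{Doubly Stochastic Tuples.}
The \emph{mixed discriminant} of Hermitian $n \times n$ matrices $X_1,\dots,X_n$ is
$$
D(X_1,\dots,X_n) := \frac{\partial^n}{\partial t_1 \cdots \partial t_n} \det (t_1X_1+\dots+t_nX_n) \,.
$$
A tuple $\bA = (A_1,\dots,A_n)$ of positive semidefinite $n \times n$ matrices is \emph{doubly stochastic} if $\tr A_j = 1$ for all $j$ and $A_1+\dots+A_n = I$. We call $n \ge 2$ its \emph{order} and write $\cS_n$ for the compact convex set of these tuples. The \emph{cofactors} of $\bA$ are the Hermitian matrices $Q_1,\dots,Q_n$ defined by
$$
\tr (Q_jX) = D(A_1,\dots,A_{j-1},X,A_{j+1},\dots,A_n) \,.
$$
We say that $\bA \in \cS_n$ is \emph{stationary} if it satisfies the first-order condition for a minimum of $D$, that is,
\begin{equation}
\label{stationary}
\sum_{j=1}^n \tr \big( Q_j(X_j-A_j) \big) \ge 0 \qquad \text{for all } (X_1,\dots,X_n) \in \cS_n .
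\end{equation}

\medskip

If $A_j$ is the diagonal matrix formed from the $j$th column of a matrix $A$, then $D(\bA) = \per A$, and $Q_j$ is diagonal with entries $\per A(i|j)$. Thus the second setting contains the first. Confirming a conjecture of \textsc{Bapat} \cite{Ba2}, \textsc{Gurvits} \cite{Gu} proved that the \emph{flat} tuple $(I/n,\dots,I/n)$ is the unique global minimum of $D$ on $\cS_n$. \textsc{Gurvits} and \textsc{Leake} \cite{GL} recently extended this to tuples whose sum is close to $I$. These results concern the global minimum. To our knowledge, the problem of Sinkhorn has not been solved for tuples.

We will solve it in every order, and the answer differs from the one for matrices. The stationary tuples other than the flat one are generated from $(I/2,I/2)$ by an operation which may be applied in an arbitrary orthonormal basis of a plane (see Section~3 and Theorems \ref{main} and \ref{main2}). For $n \ge 4$ this gives a continuum of unitarily inequivalent solutions. Nevertheless, $D$ has only the stationary values $n!/n^n$ and $2^{1-n}$, and it has no local minimum besides the flat tuple. The theorems of Bapat and Gurvits just mentioned both follow. We make no claim about the more general conjecture of \cite[Section~6]{Gu} on quantum permanents.

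The proof is an induction on the order. Expansions of the determinant show that the equations $Q_1 = \dots = Q_n$ pass to certain smaller tuples. The equality case of the Alexandrov--Fenchel inequality, which goes back to \textsc{Panov} \cite{Pa}, turns the same equations into linear relations between the $A_j$. We then solve these relations by counting positive eigenvalues.

\bigskip

\section{Cofactor Expansions}

In this section we collect the standard facts that we need and derive two ways of lowering the order of a tuple.

It is convenient to work on an $n$-dimensional complex inner product space $V$. For a subspace $R$, let $P_R$ be the orthogonal projection onto $R$, and let $\cH(R)$ be the space of Hermitian operators on $V$ with range in $R$. The \emph{compression} of $X$ to $R$ is $P_RXP_R$. If $\dim R = r$, then $D_R(X_1,\dots,X_r)$ denotes the mixed discriminant, formed on $R$, of the compressions of $X_1,\dots,X_r$.

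The function $D = D_V$ is symmetric and multilinear. For a linear map $G : V \to V'$ between spaces of equal dimension,
\begin{equation}
\label{covariance}
D_{V'}(GX_1G^*,\dots,GX_nG^*) = |\det G|^2 \, D_V(X_1,\dots,X_n) \,.
\end{equation}
If $\dim R = r$ and $Z_1,\dots,Z_r \in \cH(R)$, then
\begin{equation}
\label{factor}
D(Z_1,\dots,Z_r,X_{r+1},\dots,X_n) = D_R(Z_1,\dots,Z_r) \, D_{R^\perp}(X_{r+1},\dots,X_n) \,,
\end{equation}
as one sees from the part of $\det(Z+X)$ which has degree $r$ in $Z \in \cH(R)$.

Given a family $(B_j)$ of positive semidefinite operators and a set $C$ of indices, we write
$$
B_C := (B_j)_{j \in C} \,, \qquad R_C := \sum_{j \in C} \ran B_j \,.
$$
We also put $[n] := \{1,\dots,n\}$. The following two results are classical.

\begin{lemma}
\label{classical}
Let $B_1,\dots,B_n$ be positive semidefinite operators on $V$.
\begin{enumerate}[(a)]
\item $D(B_1,\dots,B_n) \ge 0$, and the inequality is strict if and only if $\dim R_C \ge |C|$ for all $C \subset [n]$.
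\item The symmetric bilinear form $(X,Y) \mapsto D(X,Y,B_1,\dots,B_{n-2})$ on $\cH(V)$ has at most one positive eigenvalue.
\end{enumerate}
\end{lemma}

Since $D(u_1u_1^*,\dots,u_nu_n^*) = |\det(u_1,\dots,u_n)|^2$, part (a) is the theorem of \textsc{Rado} \cite{Ra} on independent transversals (see also \cite{Pa}). Part (b) is the inequality of \textsc{Alexandrov} \cite{Al}. For positive definite Hermitian operators, see \textsc{G\aa rding} \cite{Ga} or \textsc{Timorin} \cite{Ti}; the semidefinite case follows by continuity.

\medskip

The cofactors of any tuple $\bA$ satisfy
\begin{equation}
\label{euler}
\tr (Q_jA_j) = D(\bA) \,, \qquad \sum_{j=1}^n A_jQ_j = D(\bA) \, I \,.
\end{equation}
The first identity is the definition of $Q_j$. The second follows by differentiating \eqref{covariance} at $G = I$.

For $\bA \in \cS_n$ we have $|C| = \tr \sum_{j \in C} A_j \le \dim R_C$, and therefore $D(\bA) > 0$. We call $\bA \in \cS_n$ \emph{critical} if $Q_1 = \dots = Q_n$. By \eqref{euler}, this means that
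$$
Q_j = D(\bA) \, I \qquad \text{for all } j .
$$
A critical tuple satisfies
\begin{equation}
\label{rank}
\dim R_C \ge |C|+1 \qquad \text{for } \emptyset \ne C \subsetneq [n] \,.
\end{equation}
Indeed, take $k \notin C$ and a unit vector $u \in R_C$, and apply Lemma \ref{classical}\,(a) to the positive mixed discriminant $\tr(Q_k \, uu^*)$. We call $C$ \emph{tight} for $\bA$ if $1 \le |C| \le n-2$ and equality holds in \eqref{rank}.

\medskip

Our first reduction concerns the following operation. Let $n \ge 3$, let $z \in V$ be a unit vector, and put $V' := z^\perp$. Suppose that $\bA' = (A_0,A_3,\dots,A_n)$ is a tuple of positive semidefinite operators on $V'$ with
$$
A_0 = \tfrac12 (e_1e_1^* + e_2e_2^*)
$$
for some orthonormal vectors $e_1,e_2$. Put
\begin{equation}
\label{cherry}
A_1 := \tfrac12 (e_1e_1^* + zz^*) \,, \qquad A_2 := \tfrac12 (e_2e_2^* + zz^*) \,.
\end{equation}
Then we call the tuple $\bA = (A_1,A_2,A_3,\dots,A_n)$ on $V$, in any numbering, a \emph{subdivision} of $\bA'$.

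\begin{lemma}
\label{subdivision}
A subdivision $\bA$ of $\bA'$ is critical if and only if $\bA'$ is critical. In this case $D(\bA) = \frac12 D(\bA')$.
\end{lemma}

\begin{proof}
Clearly $\bA$ is doubly stochastic if and only if $\bA'$ is. All members of $\bA$ commute with the reflection $I-2zz^*$. By \eqref{covariance}, so do the cofactors $Q_j$, which are thus block diagonal with respect to $V' \oplus \mathbb{C}z$.

For operators $X_j = X_j' + x_jzz^*$ with $X_j' \in \cH(V')$, expansion along $z$ gives
$$
D_V(X_1,\dots,X_n) = \sum_{j=1}^n x_j \, D_{V'} \big( (X_l')_{l \ne j} \big) \,.
$$
Let $Q_0',Q_3',\dots,Q_n'$ be the cofactors of $\bA'$. The compressions of $A_1$ and $A_2$ to $V'$ add up to $A_0$. Hence the expansion shows that the compressions of $Q_1,Q_2,Q_3,\dots,Q_n$ to $V'$ are
$$
\tfrac12 Q_0' \,, \ \tfrac12 Q_0' \,, \ \tfrac12 Q_3' \,, \ \dots \,, \ \tfrac12 Q_n' \,.
$$
In particular, $\bA'$ is critical if $\bA$ is.

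For the converse, we compute the remaining entries. We have
$$
z^*Q_1z = D_{V'}(\tfrac12 e_2e_2^*,A_3,\dots,A_n) = \tfrac12 e_2^*Q_0'e_2 \,,
$$
and likewise $z^*Q_2z = \frac12 e_1^*Q_0'e_1$. A mixed discriminant with two equal arguments of rank one vanishes. Hence, for $k \ge 3$ and $C := \{3,\dots,n\} \setminus \{k\}$,
$$
z^*Q_kz = D_{V'}(\tfrac12 e_1e_1^*,\tfrac12 e_2e_2^*,A_C) = \tfrac12 D_{V'}(A_0,A_0,A_C) = \tfrac12 \tr (Q_k'A_0) \,.
$$
If $\bA'$ is critical, all these entries equal $\frac12 D(\bA')$, so $Q_j = \frac12 D(\bA') I$ for every $j$.
\end{proof}

Our second reduction is the restriction to a tight set.

\begin{lemma}
\label{restriction}
Let $\bA$ be critical and let $C$ be tight for $\bA$. Then there is an operator $A_* \in \cH(R_C)$ such that $(A_C,A_*)$ is a critical tuple on $R_C$.
\end{lemma}

\begin{proof}
Put $R := R_C$ and $r := \dim R = |C|+1$. Write $X \in \cH(V)$ in block form with respect to $R \oplus R^\perp$, and let
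$$
F(X) := \det(X_{22}) \, X_{11} - X_{12} \adj(X_{22}) X_{21} \in \cH(R) \,.
$$
By the Schur complement formula, the part of $\det(Z+X)$ which has degree $r-1$ in $Z \in \cH(R)$ is $\tr (\adj(Z) F(X))$, where the adjugate of $Z$ is formed on $R$. Let $\Xi$ be the coefficient of $\prod_{k \notin C} t_k$ in $F(\sum_{k \notin C} t_kA_k)$. Comparing multilinear terms, we obtain
\begin{equation}
\label{schur}
D(Z_1,\dots,Z_{r-1},A_{[n] \setminus C}) = D_R(Z_1,\dots,Z_{r-1},\Xi)
\end{equation}
for all $Z_1,\dots,Z_{r-1} \in \cH(R)$. If $f_1,\dots,f_r$ is an orthonormal basis of $R$ and $Z_i = f_if_i^*$, the right-hand side is $f_r^* \Xi f_r$. Hence $\Xi$ is positive semidefinite.

Fix $k \notin C$ and put $w := D_{R^\perp}(A_{[n] \setminus (C \cup \{k\})}) \ge 0$. By \eqref{factor}, for $Z \in \cH(R)$,
$$
D(\bA) \tr Z = \tr (Q_kZ) = w \, D_R(Z,A_C) \,.
$$
In particular $w > 0$. Put $A_* := \Xi/w$. For $j \in C$, equation \eqref{schur} gives
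$$
D(\bA) \tr Z = \tr (Q_jZ) = w \, D_R(Z,A_{C \setminus \{j\}},A_*) \,.
$$
Thus all cofactors of $(A_C,A_*)$ equal $cP_R$, where $c := D(\bA)/w$. Now apply \eqref{euler} on $R$. Since $\tr A_j = 1$ for $j \in C$, we find $D_R(A_C,A_*) = c$, and then $\tr A_* = 1$ and $A_* + \sum_{j \in C} A_j = P_R$.
\end{proof}

\bigskip

\section{Outline of the Classification}

We call a tuple a \emph{tree tuple} if it arises from the flat tuple $(I/2,I/2)$ of order $2$ by finitely many subdivisions, possibly none. Every member of a tree tuple is half of an orthogonal projection of rank two. Hence every member can be subdivided again, using any orthonormal basis of its range. By Lemma \ref{subdivision}, we have the following critical tuples of order $n$:
\begin{enumerate}[(i)]
\item \textbf{the flat tuple}, with $D(\bA) = n!/n^n$,
\item \textbf{the tree tuples}, with $D(\bA) = 2^{1-n}$.
\end{enumerate}
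If only coordinate vectors are used in the subdivisions, we get the tuple of the matrix $\frac12(I+P)$. Other choices give new solutions.

\begin{example*}
Let $(e_1,e_2)$ and $(f_1,f_2)$ be orthonormal bases of $\mathbb{C}^2$. Subdividing both members of $(I/2,I/2)$, we obtain the critical tuple
\begin{align*}
A_1 &= \tfrac12(e_1e_1^*+zz^*) \,, & A_2 &= \tfrac12(e_2e_2^*+zz^*) \,, \\
A_3 &= \tfrac12(f_1f_1^*+yy^*) \,, & A_4 &= \tfrac12(f_2f_2^*+yy^*)
\end{align*}
on $\mathbb{C}^2 \oplus \mathbb{C}z \oplus \mathbb{C}y$. The unitary invariant $\tr(A_1A_3) = \frac14 |e_1^*f_1|^2$ takes every value in $[0,\frac14]$, and $A_1$ and $A_3$ commute only at the two endpoints. Subdividing the other members further, we get the same conclusion in every order $n \ge 4$.
\end{example*}

Two members of a tuple are said to form a \emph{cherry} if they have the form \eqref{cherry} for some orthonormal vectors $e_1,e_2,z$.

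\begin{lemma}
\label{avoid}
In a tree tuple of order $n \ge 3$, for every member there is a cherry which does not contain this member.
\end{lemma}

\begin{proof}
For $n = 3$, the members are the two operators \eqref{cherry} and $\frac12(e_1e_1^*+e_2e_2^*)$, and any two of them form a cherry. For $n \ge 4$, the last subdivision produces a cherry. If this cherry contains the given member, apply the induction hypothesis to the tuple before the last subdivision and to the member which was subdivided.
\end{proof}

We will show that (i) and (ii) exhaust the critical tuples. If a critical tuple has a cherry, Lemma \ref{subdivision} lowers its order. If it has none, Lemmas \ref{restriction} and \ref{avoid} determine its tight sets. In that case we use the identity
\begin{equation}
\label{difference}
D(A_j-A_k,Y,A_{[n] \setminus \{j,k\}}) = \tr \big( (Q_k-Q_j)Y \big) = 0 \qquad (Y \in \cH(V), \ j \ne k) \,.
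\end{equation}
It says that $A_j-A_k$ lies in the kernel of one of the forms in Lemma \ref{classical}\,(b). These kernels are described in Section~4, and the induction is carried out in Section~5. In Section~6 we show that stationary tuples are critical.

\bigskip

\section{The Kernel of the Alexandrov--Fenchel Form}

In this section, let $\dim V = m+2$, and let $B_1,\dots,B_m$ be positive semidefinite operators on $V$ such that
\begin{equation}
\label{rankB}
\dim R_C \ge |C|+1 \qquad \text{for } \emptyset \ne C \subset [m] \,.
\end{equation}
As before, a nonempty set $C$ is \emph{tight} if equality holds. Put
$$
\cK := \{ \xi \in \cH(V) : D(\xi,Y,B_1,\dots,B_m) = 0 \text{ for all } Y \in \cH(V) \}
$$
and, for tight $C$,
$$
\cN_C := \{ \xi \in \cH(R_C) : D_{R_C}(\xi,B_C) = 0 \} \,.
$$

\begin{proposition}
\label{kernel}
The space $\cK$ is the sum of the spaces $\cN_C$ over all tight sets $C$.
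\end{proposition}

The equality cases of Alexandrov's inequality for semidefinite matrices were determined by \textsc{Panov} \cite{Pa}; see \textsc{Shenfeld} and \textsc{van Handel} \cite{SH} for the parallel theory for polytopes. We do not regard Proposition \ref{kernel} as new, but we prove the precise Hermitian form that we need. As in \cite{Al,Ti}, the induction uses restriction to hyperplanes.

The next lemma will also be the main tool in Section~5. Let $n_+(Z)$ be the number of positive eigenvalues of $Z$.

\begin{lemma}
\label{inertia}
Let $W,U_1,\dots,U_g$ be subspaces of $V$, and let $Z_s \in \cH(U_s)$. If the compression of $Z_1+\dots+Z_g$ to $W^\perp$ vanishes, then
$$
\sum_{s=1}^g n_+(Z_s) \le \sum_{s=1}^g \dim U_s - \big( \dim (U_1+\dots+U_g+W) - \dim W \big) \,.
$$
\end{lemma}

\begin{proof}
Consider the map $x \mapsto (P_{U_s}x)_s$ from $W^\perp$ to the external direct sum of the $U_s$. Its kernel is $(U_1+\dots+U_g+W)^\perp$, so the dimension of its image is the term in brackets. The Hermitian form $Z_1 \oplus \dots \oplus Z_g$ vanishes on the image. Hence the image meets the positive spectral subspace of this form only in $0$.
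\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We begin with three observations.

(1) By \eqref{factor}, we have $\cN_C \subset \cK$, and $\cN_C \subset \cN_{C'}$ for tight sets $C \subset C'$.

(2) If two tight sets $C,C'$ intersect, then
$$
\dim R_{C \cup C'} \le \dim R_C + \dim R_{C'} - \dim R_{C \cap C'} \le |C \cup C'|+1 \,,
$$
so their union is tight. Thus the maximal tight sets are disjoint.

(3) Let $C_1,\dots,C_g$ be disjoint tight sets. Let $W$ be a subspace such that
\begin{equation}
\label{modW}
\dim (R_C+W) - \dim W \ge |C|+1
\end{equation}
whenever $C$ is a nonempty union of some of them. If $\nu_s \in \cN_{C_s}$ and the compression of $\sum_s \nu_s$ to $W^\perp$ vanishes, then all $\nu_s$ vanish.

To see (3), note that $D_{R_{C_s}}(uu^*,B_{C_s}) > 0$ for all nonzero $u \in R_{C_s}$, by \eqref{rankB} and Lemma \ref{classical}\,(a). Hence every nonzero $\nu_s$ has a positive eigenvalue. Suppose that $h \ge 1$ of the $\nu_s$ are nonzero, and let $C$ be the union of the corresponding sets. Then Lemma \ref{inertia} gives $h \le (|C|+h)-(|C|+1)$, which is impossible.

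\medskip

We now show by induction on $m$ that every $\xi \in \cK$ lies in the sum of the $\cN_C$. For $m = 0$, the form $D(X,Y) = \tr X \tr Y - \tr (XY)$ on $\cH(\mathbb{C}^2)$ is nondegenerate, so $\xi = 0$. Let $m \ge 1$. For a unit vector $u$, put
$$
H_u(X,Y) := D(X,Y,uu^*,B_2,\dots,B_m) = D_{u^\perp}(X,Y,B_2,\dots,B_m) \,.
$$
By Lemma \ref{classical} and \eqref{rankB}, the form $H_u$ has at most one positive eigenvalue, $H_u(B_1,B_1) \ge 0$, and $H_u(B_1,I) > 0$.

It follows that $H_u$ is negative semidefinite on the hyperplane
$$
E_u := \{ X \in \cH(V) : H_u(X,B_1) = 0 \} \,.
$$
Indeed, suppose that $X \in E_u$ and $H_u(X,X) > 0$. Then $H_u$ is negative semidefinite on the $H_u$-orthogonal complement of $X$, which contains $B_1$. As $H_u(B_1,B_1) \ge 0$, the operator $B_1$ is $H_u$-orthogonal to this complement, and also to $X$. This contradicts $H_u(B_1,I) > 0$.

Since $\xi \in \cK$, we have $\xi \in E_u$ for every $u$. Hence $u \mapsto D(\xi,\xi,uu^*,B_2,\dots,B_m)$ is a negative semidefinite Hermitian form on $V$. Its pairing with $B_1$ is $D(\xi,\xi,B_1,\dots,B_m) = 0$, so it vanishes on $\ran B_1$. For a unit vector $u \in \ran B_1$, the functional $H_u(\xi,\cdot)$ therefore vanishes on $E_u$. Thus there is a real number $\lambda(u)$ with
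\begin{equation}
\label{descent}
H_u \big( \xi-\lambda(u)B_1, \,\cdot\, \big) = 0 \,, \qquad \lambda(u) \, H_u(B_1,B_1) = 0 \,.
\end{equation}

Choose unit vectors $u_1,u_2,u_3 \in \ran B_1$ in general position. By this we mean that, if $W$ is the span of any $i$ of them, then
\begin{equation}
\label{generic}
\dim (R_C+W) = \min \big( \dim R_C + i , \, \dim R_{C \cup \{1\}} \big) \qquad \text{for all } C \subset \{2,\dots,m\} .
\end{equation}
Such a choice is possible because a complex vector space is not a finite union of proper subspaces.

Let $u$ be one of these vectors. By \eqref{generic}, the compressions of $B_2,\dots,B_m$ to $u^\perp$ satisfy \eqref{rankB}. Moreover, a nonempty set $C \subset \{2,\dots,m\}$ is tight for the compressions if and only if $C$ or $C \cup \{1\}$ is tight for the original family. If $C$ itself is tight, then $P_{u^\perp}$ is injective on $R_C$. In this case, by \eqref{covariance}, compression maps $\cN_C$ onto the corresponding space for the compressed family. In view of \eqref{descent}, we may apply the induction hypothesis to the compression of $\xi-\lambda(u)B_1$ to $u^\perp$. We distinguish two cases.

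\medskip

\emph{Case 1: no tight set contains the index $1$.}
Then $\dim \ran B_1 \ge 3$, so $u_1,u_2,u_3$ are linearly independent. Lemma \ref{classical}\,(a) gives $H_{u_i}(B_1,B_1) > 0$, so $\lambda(u_i) = 0$. By the induction hypothesis, there are elements $\nu^{(i)}$ of the sum of the $\cN_C$ such that the compression of $\xi-\nu^{(i)}$ to $u_i^\perp$ vanishes.

Let $W$ be the span of $u_i$ and $u_l$, where $i \ne l$. The compression of $\nu^{(i)}-\nu^{(l)}$ to $W^\perp$ vanishes. Since $\dim R_{C \cup \{1\}} \ge |C|+3$ for $1 \notin C$, condition \eqref{modW} follows from \eqref{generic}. Observations (1)--(3), applied to the maximal tight sets, now show that $\nu^{(1)} = \nu^{(2)} = \nu^{(3)} =: \nu$.

Extend $u_1,u_2,u_3$ to a basis of $V$. Any two vectors of the dual basis lie in a common hyperplane $u_i^\perp$ with $i \le 3$. Hence all entries of the Hermitian form $\xi-\nu$ in the dual basis vanish, and $\xi = \nu$.

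\medskip

\emph{Case 2: the index $1$ lies in a maximal tight set $C_0$.}
Put $W := R_{C_0}$, and let $C_1,\dots,C_g$ be the other maximal tight sets. Every tight set of the compressed family is contained in $C_0$ or is a tight subset of one of $C_1,\dots,C_g$. Sets of the first kind contribute operators with range in $W$, and so does $B_1$. Hence, for $i = 1,2$, there is $\nu^{(i)} \in \cN_{C_1}+\dots+\cN_{C_g}$ such that
\begin{equation}
\label{offdiagonal}
x^*(\xi-\nu^{(i)})y = 0 \qquad \text{for all } x \in W^\perp , \ y \in u_i^\perp .
\end{equation}
In particular, the compression of $\nu^{(1)}-\nu^{(2)}$ to $W^\perp$ vanishes. If $C$ is a nonempty union of some of $C_1,\dots,C_g$, then $C \cup C_0$ is not tight, which is \eqref{modW}. By (3), $\nu^{(1)} = \nu^{(2)} =: \nu$.

Since $u_1$ and $u_2$ are linearly independent, $u_1^\perp+u_2^\perp = V$. So \eqref{offdiagonal} shows that $\xi-\nu \in \cH(W)$. Also $\xi-\nu \in \cK$, and \eqref{factor} gives
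$$
0 = D(\xi-\nu,I,B_1,\dots,B_m) = D_W(\xi-\nu,B_{C_0}) \, D_{W^\perp}(I,B_{[m] \setminus C_0}) \,.
$$
The last factor is nonzero, because it is also a factor of $D(P_W,I,B_1,\dots,B_m) > 0$. Hence $\xi-\nu \in \cN_{C_0}$, which completes the induction.
\end{proof}

\bigskip

\section{Tuples with Equal Cofactors}

We can now determine the critical tuples.

\begin{theorem}
\label{main}
A doubly stochastic tuple of order $n \ge 2$ has equal cofactors if and only if it is the flat tuple or a tree tuple.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in Section~3 that these tuples are critical. For the converse we use induction on $n$. If $n = 2$, then $Q_1 = \adj A_2$ and $Q_2 = \adj A_1$, so a critical tuple is flat.

Let $\bA$ be a critical tuple of order $n \ge 3$, and assume the theorem for all smaller orders. It suffices to establish two statements:
\begin{enumerate}[(A)]
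\item If $\bA$ has a cherry, then $\bA$ is a tree tuple.
\item If $\bA$ has no cherry, then $\bA$ is flat.
\end{enumerate}

\medskip

To prove (A), let $A_1,A_2$ be as in \eqref{cherry}. Then $z^*(A_1+A_2)z = 1$, so $A_kz = 0$ for $k \ge 3$. Thus $\bA$ is a subdivision of a tuple $\bA'$ of order $n-1$, which is critical by Lemma \ref{subdivision}. By the induction hypothesis, $\bA'$ is flat or a tree tuple. As it has a member of rank two, it can be flat only if $n-1 = 2$, and then it is a tree tuple as well. Hence $\bA$ is a tree tuple.

\medskip

To prove (B), we first describe the tight sets. Let $C$ be tight. The tuple $(A_C,A_*)$ from Lemma \ref{restriction} has order $|C|+1 < n$, so it is flat or a tree tuple of order at least $3$. In the second case, Lemma \ref{avoid} would provide a cherry within $A_C$. Therefore
\begin{equation}
\label{block}
A_j = \frac{1}{|C|+1} \, P_{R_C} \qquad \text{for all } j \in C .
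\end{equation}

Distinct tight sets are disjoint. Indeed, if $C$ and $C'$ are tight and intersect, then $R_C = R_{C'}$ by \eqref{block}. Hence $|C| = |C'|$ and $\dim R_{C \cup C'} = |C|+1 < n$. Thus $C \cup C' \ne [n]$, and \eqref{rank} forces $C = C'$.

Let $C_1,\dots,C_g$ be all the tight sets, where possibly $g = 0$. Put $U_s := R_{C_s}$, and let $\cN_s$ be the space of operators in $\cH(U_s)$ with trace zero. By \eqref{block}, this is the space $\cN_{C_s}$ of Section~4.

By \eqref{rank} and \eqref{difference}, we may apply Proposition \ref{kernel} to the family $A_{[n] \setminus \{j,k\}}$ and to the operator $A_j-A_k$. We obtain vectors $\xi^{jk} = (\xi^{jk}_s)_s \in \cN_1 \times \dots \times \cN_g$ such that
\begin{equation}
\label{relation}
A_j-A_k = \sum_{s=1}^g \xi^{jk}_s \,, \qquad \xi^{jk}_s = 0 \ \text{ if } j \in C_s \text{ or } k \in C_s \,.
\end{equation}
(For $j = k$ we take $\xi^{jj} := 0$.) Consider the real vector space
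$$
\cL := \{ \eta \in \cN_1 \times \dots \times \cN_g : \eta_1+\dots+\eta_g = 0 \} \,.
$$
For all $j,k,l$, the vector $\xi^{jk}+\xi^{kl}+\xi^{lj}$ lies in $\cL$. If $l \in C_s$, its $s$th component is $\xi^{jk}_s$. Consequently,
\begin{equation}
\label{cocycle}
\text{every $\xi^{jk}_s$ is the $s$th component of an element of $\cL$.}
\end{equation}
If $\cL = \{0\}$, it follows that all $A_j$ are equal, so $\bA$ is flat. It remains to show that $\cL \ne \{0\}$ leads to a cherry.

\medskip

Let $0 \ne \eta \in \cL$. Suppose that $\eta$ has $h$ nonzero components, and let $C$ be the union of the corresponding sets $C_s$. A nonzero Hermitian operator with trace zero has a positive eigenvalue. Hence Lemma \ref{inertia}, with $W = \{0\}$, gives
$$
h \le (|C|+h) - \dim R_C \,.
$$
By \eqref{rank}, this is possible only for $C = [n]$. Thus the sets $C_s$ partition $[n]$, and in particular $g \ge 2$. Moreover, no nonzero element of $\cL$ has a zero component. Every $\xi \in \cL$ which is not a real multiple of $\eta$ must therefore have $\xi_s \notin \mathbb{R}\eta_s$ for all $s$. We next exclude such elements.

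Let $U$ be the external direct sum of the $U_s$, so that $\dim U = n+g$. Let $M \subset U$ be the image of $V$ under the map $x \mapsto (P_{U_s}x)_s$, so that $\dim M = n$. For $\xi \in \cL$, the block diagonal operator $\widehat\xi := \xi_1 \oplus \dots \oplus \xi_g$ maps $M$ into $M^\perp$, a space of dimension $g$. Suppose that $\xi,\eta \in \cL$ are linearly independent. Lemma \ref{inertia}, applied to an element of $\cL$ and to its negative, shows that each component of a nonzero element has exactly one positive and one negative eigenvalue. Hence all nonzero real combinations of $\xi_s$ and $\eta_s$ have rank two, and all complex combinations have rank at most two. Also, no nontrivial complex combination vanishes, since $\xi_s$ and $\eta_s$ are Hermitian and linearly independent over $\mathbb{R}$.

We claim that $\dim U_s = 2$ for all $s$. Fix $r \ne r'$, $j \in C_r$ and $k \in C_{r'}$, and put
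$$
Z_r := A_j+\varepsilon\eta_r \,, \qquad Z_{r'} := -A_k+\varepsilon\eta_{r'} \,, \qquad Z_s := \varepsilon\eta_s-\xi^{jk}_s \quad (s \ne r,r') \,.
$$
By \eqref{relation}, these operators sum to zero. For sufficiently small $\varepsilon > 0$, the operator $Z_r$ is positive definite on $U_r$, by \eqref{block}, and the operators $Z_s$ with $s \ne r,r'$ are nonzero and have trace zero. Lemma \ref{inertia} gives
$$
\dim U_r + (g-2) \le (n+g)-n \,,
$$
which proves the claim. Note that this argument uses only $\eta$, so it applies whenever $\cL \ne \{0\}$. We may therefore assume from now on that $g = n$ and $C_s = \{s\}$.

Return to the linearly independent elements $\xi,\eta \in \cL$. Each $\eta_s$ is invertible on the plane $U_s$, and $\widehat\eta$ maps $M$ onto $M^\perp$, because both spaces have dimension $n$. Hence the block diagonal operator $T := \widehat\eta^{\,-1}\widehat\xi$ leaves $M$ invariant. Let $0 \ne x \in V$ correspond to an eigenvector of $T$ in $M$, with eigenvalue $\lambda \in \mathbb{C}$. Put
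$$
\zeta_s := \xi_s-\lambda\eta_s \ne 0 \,, \qquad C := \{ s : \zeta_s \text{ is singular on } U_s \} \,.
$$
The set $C$ is nonempty. Each block of $T$ is self-adjoint with respect to a nondegenerate Hermitian form and is not scalar. Thus it has two distinct real eigenvalues, or a pair of nonreal conjugate eigenvalues, or a real eigenvalue with a Jordan block of size two. In each case the eigenspaces of the block are lines. Since $M$ has half the dimension of $U$ and is isotropic for $\widehat\eta$, it coincides with its $\widehat\eta$-orthogonal complement. We use this to compute the dimension of
$$
M_\lambda := M \cap \ker (T-\lambda) \,.
$$
The space $\ker(T-\lambda)$ has dimension $|C|$. Its image in $U/M$ lies in the kernel of $T-\lambda$ on $U/M$. By the duality between $U/M$ and $M$, that kernel has dimension $\dim M_{\overline\lambda}$. Hence
\begin{equation}
\label{half}
\dim M_\lambda + \dim M_{\overline\lambda} \ge |C| \,.
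\end{equation}
The set $C$ does not change when $\lambda$ is replaced by $\overline\lambda$, so we may assume that $\dim M_\lambda \ge |C|/2$.

Let $E \subset V$ be the subspace corresponding to $M_\lambda$. For $s \in C$, let $v_s$ be a unit vector spanning the kernel of $\zeta_s$ in $U_s$. For $x \in E$ we have $P_{U_s}x = v_sv_s^*x$ if $s \in C$, and $P_{U_s}x = 0$ otherwise. Since $\sum_s P_{U_s} = 2I$, taking the trace on $E$ gives
\begin{equation}
\label{count}
2 \dim E = \sum_{s \in C} \| P_Ev_s \|^2 \le |C| \,.
\end{equation}
So equality holds, and $v_s \in E$ for all $s \in C$. For $s \in C$ let $v_s'$ be a unit vector in $U_s$ orthogonal to $v_s$. Then $v_s' \perp E$. Thus every $A_s$ is block diagonal with respect to $E \oplus E^\perp$. Its block on $E$ is $\frac12 v_sv_s^*$ for $s \in C$, and zero otherwise.

Put $d := \dim E$, so that $|C| = 2d$. We show that $d = 1$. Fix $j \in C$. The block diagonal form gives
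\begin{equation}
\label{laplace}
D(\bA) = \sum_{S \subset C, \, |S| = d} p_S \, q_S \,, \qquad p_S := D_E(A_S) \,, \quad q_S := D_{E^\perp}(A_{[n] \setminus S}) \,.
\end{equation}
More generally, let $L_s \subset \cH(U_s)$ be the space of operators which commute with $P_E$. It is spanned by $v_sv_s^*$ and $v_s'v_s'^*$ if $s \in C$, and it equals $\cH(U_s)$ otherwise. Averaging over conjugation by the reflection $I-2P_E$ preserves each $\cN_s$, the space $\cL$ and the relations \eqref{relation}. For any $\theta \in \cL$, the part of $\theta$ which is odd under this reflection also lies in $\cL$. It has the form
$$
\theta_s^{-} = c_s \, v_sv_s'^* + \overline{c_s} \, v_s'v_s^* \quad (s \in C) \,, \qquad \theta_s^{-} = 0 \quad (s \notin C) \,.
$$
If $C \ne [n]$, the odd part has a zero component and hence vanishes. Then $\xi_j$ and $\eta_j$ are both real multiples of $v_jv_j^*-v_j'v_j'^*$, which contradicts $\xi_j \notin \mathbb{R}\eta_j$. Therefore $C = [n]$ and $n = 2d$.

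In this situation we replace each $\xi^{jk}$ by its even part. Then \eqref{relation} still holds, and $\xi^{jk}_s$ is a real multiple of $v_sv_s^*-v_s'v_s'^*$. Hence \eqref{cocycle} holds with $\cL$ replaced by its subspace $\cL^+$ of even elements. As the $A_j$ are not all equal, $\cL^+ \ne \{0\}$. Since the components of an even element lie on fixed lines and a nonzero element has no zero component, $\dim \cL^+ = 1$.

\medskip

We have thus reached the following situation, whether $\dim \cL = 1$ or $\dim \cL > 1$. Each $A_s$ equals $\frac12 P_{U_s}$ for a plane $U_s$, and there is an element $\eta \in \cL$ with nonzero components such that \eqref{relation} holds with $\xi^{jk}_s \in \mathbb{R}\eta_s$ for all $j,k,s$. (If $\dim \cL = 1$, this is \eqref{cocycle}. Otherwise we take a generator of $\cL^+$.) We conclude by finding a cherry, which in particular disposes of the case $\dim \cL > 1$.

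Let $a_s,b_s$ be an orthonormal eigenbasis of $\eta_s$ in $U_s$. The projections $a_sa_s^*$ and $b_sb_s^*$ are real combinations of $A_s$ and $\eta_s$. By \eqref{relation}, all $2n$ of these projections lie in the real span of $A_1,\eta_1,\dots,\eta_n$. This span has dimension at most $n$, because $\sum_s \eta_s = 0$.

Choose a basis $f_1,\dots,f_n$ of $V$ among the vectors $a_s,b_s$. The $n$ projections $f_if_i^*$ are linearly independent, so they form a basis of that span. The rank of $\sum_i c_if_if_i^*$ is the number of nonzero coefficients $c_i$. Hence each of the $2n$ projections equals one of the $f_if_i^*$.

Suppose that $f_if_i^*$ occurs $m_i$ times among them. Then $\sum_i \frac12 m_i f_if_i^* = I$. For a basis of unit vectors, this forces the $f_i$ to be orthonormal and $m_i = 2$. In particular, $f_1f_1^*$ occurs in exactly two members $A_j$ and $A_k$. By \eqref{rank}, $\dim R_{\{j,k\}} \ge 3$, so the other basis vectors occurring in $A_j$ and $A_k$ are distinct. Thus $A_j$ and $A_k$ form a cherry. This contradicts the assumption in (B), and the proof is complete.
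\end{proof}

\begin{remark*}
Theorem \ref{main} also describes the tuples of positive semidefinite matrices whose cofactors satisfy $Q_j = c_jQ$ for some positive definite $Q$ and some $c_j > 0$. By \eqref{covariance} and \eqref{euler}, the tuple $(c_jQ^{1/2}A_jQ^{1/2})_j$ is then a positive multiple of a critical tuple.
\end{remark*}

\bigskip

\section{Stationary Points and Local Minima}

It remains to pass from the inequality \eqref{stationary} to the equations $Q_1 = \dots = Q_n$. Here we adapt the arguments which \textsc{London} \cite{Lo}, \textsc{Egorychev} \cite{Eg} and \textsc{Gurvits} \cite{Gu} used at a global minimum.

\begin{theorem}
\label{main2}
For $\bA \in \cS_n$, the following statements are equivalent:
\begin{enumerate}[(a)]
\item $\bA$ is stationary.
\item $Q_j-D(\bA) I$ is positive semidefinite for every $j$.
\item $Q_1 = \dots = Q_n$.
\item $\bA$ is the flat tuple or a tree tuple.
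\end{enumerate}
In particular, the stationary values of $D$ on $\cS_n$ are $n!/n^n$ and $2^{1-n}$. The flat tuple is the only local minimum of $D$ on $\cS_n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $D := D(\bA) > 0$. Statements (c) and (d) are equivalent by Theorem \ref{main}, and (c) makes the left-hand side of \eqref{stationary} vanish.

Assume (a). Then $\bA$ minimizes the linear functional $\sum_j \tr(Q_jX_j)$ on $\cS_n$. Since $\cS_n$ contains a tuple of positive definite matrices, Lagrange multipliers exist. That is, there are a Hermitian matrix $\Lambda$, real numbers $\mu_j$ and positive semidefinite matrices $Z_j$ with
$$
Q_j = \Lambda+\mu_jI+Z_j \,, \qquad A_jZ_j = 0 \,.
$$
The second identity in \eqref{euler} gives $DI = \Lambda+\sum_k \mu_kA_k$, and hence
\begin{equation}
\label{multiplier}
Q_j = DI + \sum_{k=1}^n (\mu_j-\mu_k)A_k + Z_j \,.
\end{equation}
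Let $C$ be the set of those $k$ for which $\mu_k$ is not maximal, and let $j \notin C$. Then $Q_j$ is positive definite. Moreover, \eqref{multiplier} and $\tr(Q_jA_j) = D$ show that $\tr(A_jA_k) = 0$, and so $A_jA_k = 0$, for all $k \in C$. Therefore $\sum_{k \in C} A_k$ is a projection and $\dim R_C = |C|$. If $C$ were nonempty, Lemma \ref{classical}\,(a) would give $u^*Q_ju = 0$ for $u \in R_C$, a contradiction. So all $\mu_k$ are equal, and \eqref{multiplier} yields (b).

Assume (b). For $j \ne k$, let $H(X,Y) := D(X,Y,A_{[n] \setminus \{j,k\}})$. By Lemma \ref{classical}\,(b),
$$
D^2 = H(A_j,A_k)^2 \ge H(A_j,A_j) \, H(A_k,A_k) = \tr(Q_kA_j) \, \tr(Q_jA_k) \,.
$$
Both factors on the right are at least $D$. Hence $\tr(Q_kA_j) = D$, and this also holds for $j = k$. Summing over $j$, we get $\tr(Q_k-DI) = 0$, so $Q_k = DI$. This is (c).

Finally, let $\bA$ be a local minimum which is not flat. Then $\bA$ is a tree tuple of order $n \ge 3$, so we may assume that $A_1,A_2$ are as in \eqref{cherry}. For $0 \le t \le 1$, put
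$$
\bA(t) := \big( A_1+t(A_2-A_1), \, A_2-t(A_2-A_1), \, A_3,\dots,A_n \big) \in \cS_n \,.
$$
By \eqref{difference}, $D(\bA(t)) = D(\bA)$. Hence $\bA(t)$ is also a local minimum for small $t > 0$, and it must satisfy (d). But its first member has the three distinct nonzero eigenvalues $\frac12$, $\frac{1-t}{2}$ and $\frac t2$, so $\bA(t)$ is neither flat nor a tree tuple. Thus every local minimum is flat. Since $\cS_n$ is compact, the flat tuple is indeed the minimum.
\end{proof}

\begin{remark*}
Let $A$ be a doubly stochastic matrix satisfying \eqref{london}, and apply Theorem \ref{main2} to the associated tuple of diagonal matrices. Either all entries of $A$ equal $1/n$, or every row and column contains exactly two entries $\frac12$. In the second case, \eqref{rank} shows that the bipartite graph of $A$ is a single cycle. This is the theorem of \textsc{Bapat} \cite{Ba1}.
\end{remark*}

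\bigskip

\end{document}
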